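\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\UTfin}{\mathrm{UT}^{\mathrm{fin}}}
\newcommand{\UTlim}{\mathrm{UT}_{\to}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

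\title[Gradings on triangular algebras of arbitrary order type]{Lie, Jordan and other nonassociative gradings on triangular algebras of arbitrary order type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the maps that are triangular in an infinite totally ordered
basis, with the product $xy+\lambda yx$, where $\lambda\ne0$. We
describe the gradings by arbitrary groups, over arbitrary fields, on all
subalgebras containing the matrix units. If the basis is well-ordered,
every grading is elementary in a unitriangular basis, modulo scalars in
the Lie case. Neither closedness nor gradedness of the finite-range
ideal is assumed. For every order type, we classify up to isomorphism
the gradings on the full, finite-range and finite-map algebras. Apart
from the degree of the centre in the Lie case, the only non-elementary
ones are mirror gradings on the finite-map algebra. These require
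$\lambda=\pm1$, characteristic different from $2$, and an
order-reversing involution of the basis.
\end{abstract}
\maketitle

\section{Introduction}
Group gradings on finite upper triangular matrices are well understood.
The associative ones are elementary \cite{VZ}, while the Jordan and Lie
algebras have a second family, of mirror type \cite{KYJ,KYL,KYR}. Related
classifications are known for block-triangular and incidence algebras
\cite{KochY,SSY} and for finitary simple Lie algebras \cite{BBK}; see
\cite{EK} for background. Associative gradings on infinite triangular
algebras with a well-ordered basis were studied in \cite{WY}.

The closest earlier work is that of Koshlukov, Sch\"utzer and Yasumura
\cite{KSY}, on the product $xy+\lambda yx$ with $\lambda\ne0,-1$ and a
well-ordered basis. Their Theorems~35 and~44 show that an
infinite-dimensional grading is elementary in three situations: the
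algebra is an associative subalgebra containing the finite-range maps as
a graded ideal; it is the finite-map algebra and the order type is
$\omega$; or it is the full algebra and the grading is closed.

We remove all these restrictions and include the Lie product, in every
characteristic. For any infinite well-ordered basis and any subalgebra
containing the matrix units, every grading is elementary in a
unitriangular basis, modulo scalars if $\lambda=-1$
(Theorem~\ref{thm:main}). The same holds for any infinite totally ordered
basis, except possibly when the order has a reversing involution,
$\lambda=\pm1$, the characteristic is not $2$, and the algebra does not
contain all finite-range maps. In that case we show that the other
gradings come from associative gradings on a doubled algebra. For the
full, finite-range and finite-map algebras we give normal forms and solve
the isomorphism problem, for every order type
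(Theorems~\ref{thm:list} and~\ref{thm:iso}).

The proofs look for idempotents in the multiplication algebra, instead of
in the algebra itself. Its finite-rank operators form a graded ideal that
resembles the incidence algebra of the poset of intervals of the basis. A
grading partitions this poset into finite blocks, much as in \cite{SSY},
and counting shows that the blocks are singletons or the orbits of a
reflection. We then recover a grading on the underlying vector space. We
also use the local-unit argument of \cite[Lemma~34]{KSY}, Kaplansky's
reduction to countable pieces \cite{Kap}, and the exchange involution
familiar from Type~II gradings on simple Lie algebras \cite{BBK,EK}. The
finite-dimensional classifications are not needed.

\section{Preliminaries}\label{sec:prelim}
\subsection{Gradings and homogeneous operators}
Let $\F$ be a field and $G$ a group. A \emph{grading} on a vector space is
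a decomposition $U=\bigoplus_{g\in G}U_g$. For an algebra we also require
that products of elements of degrees $g$ and $k$ lie in the component of
degree $gk$. A subspace is \emph{graded} if it contains the homogeneous
components of its elements, and \emph{neutral} means of degree $1$. Two
gradings on an algebra are \emph{isomorphic} if an automorphism carries
each component of the first onto the component of the second with the
same degree.

An operator on $U$ has degree $g$ if it maps $U_k$ into $U_{gk}$ for all
$k$. Multiplying all degrees in $U$ on the right by a fixed element, which
we call a \emph{shift}, does not change the degrees of operators. The
kernel and range of a homogeneous operator are graded. A finite-rank
operator of degree $g\ne1$ has trace zero. If a finite-rank operator is a
finite sum of homogeneous operators of distinct degrees, then each summand
has finite rank: any finite-dimensional graded subspace containing the
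range of the sum contains the ranges of the summands.

A \emph{graded-division algebra} is a unital graded associative algebra
whose nonzero homogeneous elements are invertible. Its graded modules are
free.

\subsection{Idempotents}
Let $a$ be an algebraic element of an associative algebra. The Chinese
remainder theorem gives $\psi\in\F[X]$ with $\psi(0)=0$ and $\psi(1)=1$
such that $\psi(a)$ is idempotent. We call $\psi(a)$ an \emph{idempotent
attached to $a$}. If the algebra is graded and $a$ is neutral, so is
$\psi(a)$.

\section{Triangular algebras and their standard gradings}\label{sec:standard}
Let $\beta$ be an infinite totally ordered basis of a vector space $\V$.
Write $\V_{\le v}$ and $\V_{<v}$ for the spans of $\beta_{\le v}$ and
$\beta_{<v}$, and $v^*$ for the coordinate functional of $v\in\beta$. The
\emph{leading term} of a nonzero vector is the greatest basis element
occurring in it.

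The \emph{full algebra} $\UT$ consists of the endomorphisms preserving
every $\V_{\le v}$. Put $x(u,v)=u^*(xv)$, and let $e_{uv}$, $u\le v$, be
the matrix units. They span the \emph{finite-map algebra} $\UTlim$. The
\emph{finite-range algebra} $\UTfin$ consists of the elements of $\UT$ of
finite rank, that is, with finitely many nonzero rows.

Fix $\lambda\in\F^\times$ and put
\[
x\circ y=xy+\lambda yx,\qquad
Z=\begin{cases}\F1&\text{if }\lambda=-1,\\0&\text{otherwise.}\end{cases}
\]
Thus $Z\circ\UT=0$. An \emph{intermediate algebra} is a subspace $\A$,
closed under $\circ$, with $\UTlim\subseteq\A\subseteq\UT$. It need not be
closed under composition. Gradings on $\A$ refer to $\circ$ unless they
are called associative.

We identify a position $(u,v)$, $u\le v$, with the interval $p=[u,v]$ and
write $e_p$ and $x(p)$. We say that $x\in\UT$ \emph{starts at $p$} if
$x(p)=1$ and $x(q)=0$ whenever $q\not\supseteq p$.

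\begin{lemma}\label{lem:start}
Let $x$ start at $p=[u,v]$.
\begin{enumerate}
\item For $a,b\in\UT$, we have $(axb)(p)=a(u,u)b(v,v)$, and $(axb)(q)=0$
if $q\not\supseteq p$.
\item If $u<v<w$ and $y$ starts at $[v,w]$, then $yx=0$ and $xy$ starts
at $[u,w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonzero coordinates of $x$ lie in rows $\le u$ and columns $\ge v$.
Those of $y$ lie in rows $\le v$ and columns $\ge w$. Both assertions
follow by matrix multiplication.
\end{proof}

A basis $\{y_v\mid v\in\beta\}$ is \emph{unitriangular} if
$y_v\in v+\V_{<v}$. Then the map $S\colon v\mapsto y_v$ and its inverse
belong to $\UT$ and have unit diagonal. If $\beta$ is not well-ordered, a
family with $y_v\in v+\V_{<v}$ need not span $\V$, so the next lemma
requires an argument.

\begin{lemma}\label{lem:basis}
If $\V$ is graded and every $\V_{\le v}$ is a graded subspace, then $\V$
has a homogeneous unitriangular basis.
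\end{lemma}
\begin{proof}
A vector with leading term $v$ has a homogeneous component with leading
term $v$. In finite or countable dimension, write $\V$ as an increasing
union of finite-dimensional graded subspaces $U_n$. Choose a homogeneous
$y_v\in v+\V_{<v}$ in the first $U_n$ in which $v$ occurs as a leading
term. Exactly $\dim U_n$ leading terms occur in $U_n$, so the chosen
vectors span each $U_n$.

In general, Zorn's lemma gives a maximal family of homogeneous vectors
$y_v\in v+\V_{<v}$, $v\in X$, whose span is $\Span X$. Suppose that
$w\notin X$. Starting from $w$, repeatedly adjoin the basis elements that
occur in the homogeneous components of those already chosen. This gives
an at most countable set $Y\ni w$ with $\Span Y$ graded. Apply the first
case to $\Span Y/\Span(X\cap Y)$ with its basis $Y\setminus X$, and lift
the resulting vectors to homogeneous elements of
$\V_{\le v}\cap\Span Y$. This extends the family to $X\cup Y$, a
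contradiction.
\end{proof}

For $\gamma\colon\beta\to G$, put $d(u,v)=\gamma(u)\gamma(v)^{-1}$ and
\[
E_g=E_g(\gamma)=\{x\in\UT\mid x(u,v)\ne0\Rightarrow d(u,v)=g\}.
\]
The sum of the $E_g$ is direct, and $E_gE_k\subseteq E_{gk}$. Call
$\gamma$ \emph{commutative} if its values commute pairwise. Suppose that
\begin{equation}\label{eq:comm}
d(u,v)d(v,w)=d(v,w)d(u,v)\qquad(u<v<w).
\end{equation}
Then the values of $d$ on any three points commute. Hence, for fixed
$v_0$, the map $v\mapsto d(v,v_0)$ is commutative and defines the same
spaces $E_g$.

We shall need three families of gradings. In all of them $\gamma$ is
commutative. Their finite-dimensional analogues appear in
\cite{KYJ,KYL,KYR}.

\emph{Elementary gradings.} If $\A\subseteq\sum_g(\A\cap E_g)$, the spaces
$\A\cap E_g$ form a grading $\Gamma(\gamma)$. For $\UTlim$ this always
holds. For $\UTfin$ it holds exactly when every $\gamma(\beta_{\ge u})$ is
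finite, as one sees from the map with all coordinates $(u,v)$, $v\ge u$,
equal to $1$ and the other rows zero. For $\UT$ it holds exactly when
$\gamma(\beta)$ is finite. Indeed, otherwise we can choose disjoint pairs
$u_n<v_n$ with distinct $d(u_n,v_n)$, and then
$\sum_ne_{u_nv_n}\notin\sum_gE_g$.

\emph{Changing the degree of the centre.} Let $\lambda=-1$, let
$\gamma(\beta)$ be finite and let $t\in G$. Fix $v_0\in\beta$. The Lie
algebra $\UT$ is the direct sum of the ideals $Z$ and
$\UT^0=\{x\mid x(v_0,v_0)=0\}$. Define $\Gamma(\gamma,t)$ by giving $Z$
degree $t$ and $\UT^0\cap E_g$ degree $g$.

\emph{Mirror gradings.} Let $\lambda=\pm1$ and $\chr\F\ne2$. Let $\sigma$
be an order-reversing involution of $\beta$ such that
$\gamma(v)\gamma(\sigma v)$ is constant, and let $h$ be an element of
order $2$ commuting with the values of $\gamma$. The map
$\theta(e_{uv})=\lambda e_{\sigma v,\sigma u}$ is an involutive
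automorphism of $(\UTlim,\circ)$ preserving the degrees of
$\Gamma(\gamma)$. Hence there is a grading $\Gamma(\gamma,\sigma,h)$ on
$\UTlim$ in which
\[
e_{uv}+\theta e_{uv}\ \text{ has degree }d(u,v),\qquad
e_{uv}-\theta e_{uv}\ \text{ has degree }h\,d(u,v),
\]
whenever these elements are nonzero.

\section{The multiplication algebra}
Fix an intermediate algebra $\A$. No grading is involved in this section.
Let $\PP$ be the set of intervals $[u,v]$, ordered by inclusion, where
$u<v$ if $\lambda=-1$ and $u\le v$ otherwise. Let $\M$ be the unital
associative algebra generated by the operators $L_a\colon x\mapsto a\circ x$
on $\A$, where $a\in\A$. Let $\N$ be its ideal of finite-rank operators.

Every $T\in\M$ has the form $Tx=\sum_ia_ixb_i$, a finite sum with
$a_i,b_i\in\UT$. For a position $p=[u,v]$ put
$\chi_p(T)=\sum_ia_i(u,u)b_i(v,v)$. By Lemma~\ref{lem:start},
\begin{equation}\label{eq:chi}
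(Tx)(p)=\chi_p(T)\quad\text{and}\quad(Tx)(q)=0\ \text{ for }q\not\supseteq p
\end{equation}
whenever $x\in\A$ starts at $p$. Thus $\chi_p$ is a well-defined
homomorphism $\M\to\F$. Set
\[
\alpha_p(a)=\chi_p(L_a)=a(u,u)+\lambda a(v,v).
\]
Write $\bar T\in\F^\PP$ for the function $p\mapsto\chi_p(T)$, and $\R$ for
the kernel of $T\mapsto\bar T$. The characteristic function of
$B\subseteq\PP$ is denoted by $1_B$.

\begin{lemma}\label{lem:P}
For $p\in\PP$, the projection $P_p\colon x\mapsto x(p)e_p$ belongs to $\N$,
and $\bar P_p=1_{\{p\}}$. For $p,q\in\PP$, the space $P_q\M P_p$ has
dimension $1$ if $p\subseteq q$ and is zero otherwise.
\end{lemma}
\begin{proof}
For $u<v$ we have $L_{e_{uu}}L_{e_{vv}}=\lambda P_{[u,v]}$. The operator
$L=L_{e_{vv}}$ acts on the four Peirce components of $e_{vv}$ by
$1+\lambda$, $1$, $\lambda$ and $0$. Hence
$L(L-1)(L-\lambda)=\lambda(1+\lambda)P_{[v,v]}$. This proves the first
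assertion. The second follows from \eqref{eq:chi} and the identities
$e_{su}\circ e_{uv}=e_{sv}$ for $s<u$ and
$e_{vw}\circ e_{uv}=\lambda e_{uw}$ for $v<w$.
\end{proof}

\begin{lemma}\label{lem:spectrum}
For $T\in\N$, the function $\bar T$ has finite support. Its nonzero values
are the nonzero eigenvalues of $T$ in an algebraic closure of $\F$,
counted with algebraic multiplicity.
\end{lemma}
\begin{proof}
Finitely many coordinates separate the elements of $U=T\A$, and each
coordinate of $Tx=\sum_ia_ixb_i$ depends on finitely many columns of $x$.
So $Tx$ depends only on the columns of $x$ in a fixed finite set. Let $X$
be any finite set of positions containing all nonzero positions of
elements of $U$ in these columns. Let $\Pi$ be the coordinate projection
of $\A$ onto $\Span\{e_p\mid p\in X\}$.

The operators $T$ and $T\Pi$ have ranges in $U$ and agree on $U$. Thus
$T$, $T\Pi$ and $\Pi T\Pi$ have the same nonzero eigenvalues, with the
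same multiplicities. By \eqref{eq:chi}, the matrix of $\Pi T\Pi$ is
triangular with diagonal $(\chi_p(T))_{p\in X}$. Since $X$ may be enlarged
at will, only finitely many $\chi_p(T)$ are nonzero. If $\lambda=-1$, the
infinitely many characters $\chi_{[v,v]}$ coincide, so they vanish on $T$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $Q\in\N$ be an idempotent with $\bar Q=1_B$, and put
$P_B=\sum_{p\in B}P_p$. There is $\eta\in P_B\M Q$ such that
$\eta QP_B=P_B$ and $QP_B\eta=Q$. The operators $Q_p=QP_p\eta$, $p\in B$,
are orthogonal idempotents with sum $Q$. Moreover,
$\bar Q_p=1_{\{p\}}$, $\M Q_p\M=\M P_p\M$, and the range of $Q_p$ is
spanned by $s_p=Qe_p$, which starts at $p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spectrum}, $Q$ has rank $|B|$ and $P_BQP_B$ is unipotent
on $P_B\A$. So it has an inverse $T$ in $P_B\M P_B$. Put $\eta=TQ$. Then
$\eta QP_B=P_B$, and $QP_B\eta$ is an idempotent of rank $|B|$ in $Q\M Q$,
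hence equals $Q$. The remaining assertions follow from these identities,
from $P_p=\eta Q_pP_B$, and from \eqref{eq:chi}.
\end{proof}

In particular, idempotents $Q_p,Q_q$ obtained in this way satisfy
\begin{equation}\label{eq:dim}
\dim Q_q\M Q_p=\dim P_q\M P_p.
\end{equation}

For a nonempty convex subset $Y\subseteq\beta$, taking the $Y\times Y$
submatrix $x\mapsto x_Y$ is an associative homomorphism. Hence
\[
K_Y=\{x\in\A\mid x_Y=z_Y\text{ for some }z\in Z\}
\]
is $\M$-invariant. We abbreviate $K_{\beta_{<v}}$ to $K_{<v}$, and so on.
Let $\W_u=\{u^*x\mid x\in\A\}\subseteq\V^*$ be the space of $u$-th rows.

\begin{lemma}\label{lem:K}\leavevmode
\begin{enumerate}
\item\label{K1} $K_Y=\{x\in\A\mid P_p\M x=0\text{ for all }p\in\PP,\
p\subseteq Y\}$. Each $P_p$ may be replaced here by an idempotent $Q_p$
from Lemma~\ref{lem:equiv}.
\item\label{K2} If $v$ is not minimal, then
$K_{<v}/K_{\le v}\cong\V_{\le v}$, with $L_a$ acting by
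$y\mapsto ay+\lambda a(v,v)y$.
\item\label{K3} If $u$ is not maximal, then $K_{>u}/K_{\ge u}\cong\W_u$,
with $L_a$ acting by $f\mapsto\lambda fa+a(u,u)f$.
\item\label{K4} If $\A\supseteq\UTfin$ and $\pi$ is a decreasing bijection
of $\beta$, then $\dim\W_{\pi v}>\dim\V_{\le v}$ for some nonminimal $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{K1} The operators $P_p$, $p\subseteq Y$, kill the invariant subspace
$K_Y$. Conversely, the condition gives $x(p)=0$ for these $p$. For
$\lambda=-1$ it also gives $x(v,v)-x(u,u)=(e_{uv}\circ x)(u,v)=0$ for
$u<v$ in $Y$. The last assertion follows from $\M Q_p\M=\M P_p\M$.

\ref{K2} Send $x\in K_{<v}$ to $(x-z)v$, where $z\in Z$ agrees with $x$ on
$\V_{<v}$. This map has kernel $K_{\le v}$ and sends $e_{uv}$ to $u$. The
action follows from $a\circ x=a\circ(x-z)$ and $(x-z)av=a(v,v)(x-z)v$.

\ref{K3} Use $x\mapsto u^*(x-z)$ in the same way. This map is onto because
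$e_{uu}x=e_{uu}\circ x-\lambda xe_{uu}\in\A$ for all $x\in\A$, as
$xe_{uu}\in\UTlim$.

\ref{K4} The order type of $\beta$ is not $\omega$, so some $\beta_{\le v}$
is infinite. Then $\W_{\pi v}$ is the full dual of a space of dimension
$|\beta_{\le v}|$, and therefore has larger dimension.
\end{proof}

The next proof is a version of Whitney's argument for line graphs
\cite{Wh}.

\begin{lemma}\label{lem:aut}
Every automorphism $\phi$ of the poset $\PP$ is induced by an increasing
or decreasing bijection of $\beta$.
\end{lemma}
\begin{proof}
Call two distinct intervals \emph{adjacent} if they have the same left
endpoint or the same right endpoint. These are the two \emph{kinds} of
adjacency. Distinct intervals are adjacent exactly when they are
comparable and the intervals between them form a chain. So $\phi$
preserves adjacency. If $q\ne r$ are adjacent to $p$, these two
adjacencies have the same kind exactly when $q$ is adjacent to $r$. Since
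the adjacency graph is connected, $\phi$ either preserves both kinds or
interchanges them. Reversing the order in the target if necessary, we may
assume that it preserves them.

Then $\phi[u,v]=[\pi_1u,\pi_2v]$, where $\pi_1$ and $\pi_2$ are increasing
bijections between the sets of left, respectively right, endpoints. If
$\lambda\ne-1$, minimality of $[w,w]$ gives $\pi_1w=\pi_2w$. If
$\lambda=-1$, then $u<v$ is equivalent to $\pi_1u<\pi_2v$. Thus
$\pi_2w\le\pi_1w$ when both are defined. Strict inequality would give
$\pi_2w=\pi_1u$ with $u<w$, and hence $\pi_1u<\pi_2w$, a contradiction. So
$\pi_1$ and $\pi_2$ combine to give the required bijection.
\end{proof}

\section{Gradings on intermediate algebras}
Let $\A=\bigoplus_g\A_g$ be a graded intermediate algebra. For
$a\in\A_g$, the operator $L_a$ has degree $g$. Thus $\M$ is a graded
associative algebra, and $\N$ is a graded ideal by
Section~\ref{sec:prelim}. The following lemma is analogous to
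\cite[Lemma~41]{KSY}.

\begin{lemma}\label{lem:blocks}
The ideal $\R$ is graded. The set $\PP$ is a disjoint union of finite sets
$B$, called \emph{blocks}, such that $\F^B\subseteq\M/\R$ is a
graded-division algebra with neutral component $\F1_B$. For each block
there is a neutral idempotent $Q_B\in\N$ with $\bar Q_B=1_B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spectrum}, $\tr(TT')=\sum_p\chi_p(T)\chi_p(T')$ for
$T\in\M$ and $T'\in\N$. Taking $T'=P_p$ shows that
$\R=\{T\mid\tr(T\N)=0\}$. This is graded, since the trace vanishes in
degrees other than $1$.

The image $\bar\N$ is the algebra of finitely supported functions on
$\PP$. The characteristic functions of the nonzero level sets of such a
function are polynomials in it without constant term. Hence the subalgebra
$\bar\N_1$ is spanned by the characteristic functions of pairwise disjoint
finite sets, which we take as blocks. If $0\ne f\in\bar\N_g$, the powers
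of $f$ are nonzero and lie in a finite-dimensional space. So $g$ has
finite order, some power of $f$ is neutral, and the support of $f$ is a
union of blocks. Therefore the blocks cover $\PP$, and every nonzero
homogeneous element of $\F^B=1_B\bar\N$ is invertible in $\F^B$. Finally,
let $Q_B$ be an idempotent attached to a preimage of $1_B$ in $\N_1$.
\end{proof}

We fix the $Q_B$, and define $Q_p$ and $s_p$ by Lemma~\ref{lem:equiv}.

\begin{lemma}\label{lem:regular}
Let $B,B'$ be blocks. The number of $q\in B'$ containing $p$ is the same
for all $p\in B$. The number of $p\in B$ contained in $q$ is the same for
all $q\in B'$.
\end{lemma}
\begin{proof}
The space $X=Q_{B'}\M Q_B$ is a finite-dimensional graded right module
over $Q_B\M Q_B$. The ideal $J=\R\cap Q_B\M Q_B$ is graded, has quotient
$\F^B$, and is nilpotent by Lemma~\ref{lem:spectrum}. Each $XJ^i/XJ^{i+1}$
is a graded $\F^B$-module, hence is free. Thus $\dim XQ_p$ does not depend
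on $p\in B$. By \eqref{eq:dim} and Lemma~\ref{lem:P}, this dimension is
the first number in the statement. The left module structure gives the
second assertion.
\end{proof}

\begin{lemma}\label{lem:two}
Every block is an antichain with at most two elements. The involution
$p\mapsto p'$ whose orbits are the blocks is an automorphism of $\PP$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:regular}, with $B'=B$ and $p$ maximal in $B$, shows that
$B$ is an antichain. So its elements are $p_i=[u_i,v_i]$ with
$u_1<\dots<u_n$ and $v_1<\dots<v_n$. Suppose that $n\ge3$. By the same
lemma, the set $\mathcal X$ of intervals containing at least $n-1$ members
of $B$ is a union of blocks.

If $q\supsetneq r$ in $\mathcal X$, then $q$ and $r$ lie in different
blocks, and each member of the block of $q$ contains a member of the block
of $r$. Hence the minimal elements of $\mathcal X$ also form a union of
blocks. They are $[u_1,v_{n-1}]$ and $[u_2,v_n]$. But $p_1$ lies in one of
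them and $p_2$ lies in both, contrary to Lemma~\ref{lem:regular}.

Between two blocks of size at most two, that lemma forces the inclusion
relation to be empty, complete, or a perfect matching. Each of these
relations is invariant under $p\mapsto p'$.
\end{proof}

We say that the grading is of \emph{type I} if all blocks are singletons,
and of \emph{type II} otherwise. For $a\in\A_g$, the restriction of
$p\mapsto\alpha_p(a)$ to a block $B$ lies in $(\F^B)_g$. In type~I it
follows that every $\alpha_p$ vanishes on $\A_g$ for $g\ne1$.

\begin{proposition}\label{prop:types}
Suppose that the grading is of type II. Then $\lambda=\pm1$,
$\chr\F\ne2$, and $[u,v]'=[\sigma v,\sigma u]$ for an order-reversing
involution $\sigma$ of $\beta$. There is $h\in G$ of order $2$ such that
$1_{\{p\}}-1_{\{p'\}}$ has degree $h$ whenever $p\ne p'$. For all
$p\in\PP$,
\begin{equation}\label{eq:alpha}
\alpha_{p'}=\alpha_p\text{ on }\A_1,\quad
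\alpha_{p'}=-\alpha_p\text{ on }\A_h,\quad
\alpha_p=0\text{ on }\A_g\text{ for }g\ne1,h.
\end{equation}
If $p\ne p'$, then $\alpha_p(\A_h)\ne0$.
\end{proposition}
\begin{proof}
An increasing involution of $\beta$ is the identity. So
Lemmas~\ref{lem:aut} and~\ref{lem:two} give $\sigma$. For a block
$B=\{p,p'\}$ of size two, $\F^B$ is spanned by $1_B$ and an invertible
homogeneous $f$ of degree $h_B\ne1$. Its square must be neutral. Hence
$h_B^2=1$ and $f(p')=-f(p)\ne f(p)$. This gives $\chr\F\ne2$, and gives
\eqref{eq:alpha} on $B$ with $h_B$ in place of $h$. Since
$\chi_p\ne\chi_{p'}$ and the $L_a$ generate $\M$, we have
$\alpha_p\ne\alpha_{p'}$. Thus $\alpha_p(\A_{h_B})\ne0$.

Let $\lambda\ne-1$ and $u<v=\sigma u$. The block $\{[u,u],[v,v]\}$ gives a
nonneutral homogeneous $a$ with $a(u,u)=-a(v,v)\ne0$. The block
$\{[u,v]\}$ gives $a(u,u)+\lambda a(v,v)=0$. Hence $\lambda=1$.

It remains to show that the $h_B$ coincide. Otherwise there are
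homogeneous $a,b$ of distinct degrees, both different from $1$, such that
$p\mapsto\alpha_p(a)$ and $p\mapsto\alpha_p(b)$ are nonzero functions with
disjoint supports. If $\lambda=1$, choose $u,v$ with
$a(u,u)\ne0\ne b(v,v)$. Then $b(u,u)=a(v,v)=0$, and the interval with
endpoints $u,v$ lies in both supports. If $\lambda=-1$, choose $u,v$ with
$a(u,u)\ne a(v,v)$, so that $b(u,u)=b(v,v)$. Choose $w$ with
$b(w,w)\ne b(u,u)$. One of the intervals joining $w$ to $u$ or $v$ lies in
both supports. Both cases are contradictory.
\end{proof}

Put $h=1$ in type I. We next remove a scalar from each homogeneous
element.

\begin{lemma}\label{lem:hat}
For $a\in\A_g$ there is $\hat a\in a+Z$ with the following properties. If
$g\ne1,h$, then $\hat a$ has zero diagonal. In type II,
\[
\hat a(\sigma v,\sigma v)=\varepsilon\lambda\,\hat a(v,v)\qquad(v\in\beta),
\]
where $\varepsilon=1$ if $g=1$ and $\varepsilon=-1$ if $g=h$. If
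$a\in\UTfin$, we may take $\hat a=a$.
\end{lemma}
\begin{proof}
For $g\ne1,h$, all $\alpha_p(a)$ vanish, so $a$ has the diagonal of an
element of $Z$. In type II, let $g\in\{1,h\}$ and put
$\delta_v=a(\sigma v,\sigma v)-\varepsilon\lambda a(v,v)$. By
\eqref{eq:alpha}, $\delta_v+\lambda\delta_u=0$ for $[u,v]\in\PP$. If
$\lambda=1$, then $\delta=0$. If $\lambda=-1$, then $\delta$ is constant.
For $g=h$ it vanishes, because $\delta_{\sigma v}=-\delta_v$. For $g=1$
take $\hat a=a-\frac12\delta\,1$. If $a\in\UTfin$, its diagonal has finite
support, so these constants are zero.
\end{proof}

\begin{proposition}\label{prop:I}
In type I, there are a unitriangular basis $\{Sv\mid v\in\beta\}$ and a
commutative map $\gamma$ such that
$S^{-1}\A_gS\subseteq E_g(\gamma)+Z$ for all $g$.
\end{proposition}
\begin{proof}
Put $H_1=\A_1+\F1$ and $H_g=\{\hat a\mid a\in\A_g\}$ for $g\ne1$. Then
$\A_g\subseteq H_g+Z$ and $\A\subseteq\sum_gH_g$. The $Q_p$ are neutral,
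so every $K_Y$ is graded by Lemma~\ref{lem:K}\ref{K1}. Fix a nonminimal
$v_0\in\beta$. For $v\ge v_0$, Lemma~\ref{lem:K}\ref{K2} gives a grading
$\Delta_v$ on $\V_{\le v}$ in which $a+\lambda a(v,v)1$ has degree $g$ for
$a\in\A_g$. For $g\ne1$ this operator is $\hat a$. Thus every element of
$H_g$ acts with degree $g$, for all $g$.

We show that the $\Delta_v$ agree after shifts. Given $u\in\beta$, write
$e_{uu}=\sum_gb_g$ with $b_g\in H_g$. Then $b=b_1$ has the same diagonal
as $e_{uu}$. For $v\ge u,v_0$, the restriction of $b$ to $\V_{\le v}$ is
the neutral component of a rank-one operator, so it has finite rank. Its
range lies in the span of a finite subset of $\beta_{\le v}$ containing
$u$. On this span $b$ is triangular and has eigenvalue $1$. Every nonzero
fixed vector of $b$ in $\V$ has leading term $u$. Hence the fixed vectors
form a line $\F y_u$, with $y_u\in u+\V_{<u}$.

This line is graded for each $\Delta_v$ with $v\ge u,v_0$, since $b$ is
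neutral. As $e_{wu}y_u=w$ for $w\le u$, we have
\[
\V_{\le u}=\sum_gH_gy_u.
\]
So $\V_{\le u}$ is $\Delta_v$-graded, and its grading is determined by the
degree of $y_u$. In particular, for $v_0\le v\le w$, the restriction of
$\Delta_w$ to $\V_{\le v}$ is a shift of $\Delta_v$. Shift every
$\Delta_v$ so that $y_{v_0}$ is neutral. These gradings then agree and
define a grading on $\V$. All $\V_{\le u}$ are graded, and $H_g$ acts with
degree $g$. Lemma~\ref{lem:basis} gives $S$, and with
$\gamma(v)=\deg Sv$ we obtain $S^{-1}H_gS\subseteq E_g(\gamma)$.

Let $p=[u,v]$ with $u<v$. The element $s_p$ is homogeneous, and
$S^{-1}s_pS$ starts at $p$ by Lemma~\ref{lem:start}. Hence
$\deg s_p=d(u,v)$. For $q=[v,w]$ with $v<w$, the same lemma gives
$s_q\circ s_p=\lambda\,s_p\circ s_q\ne0$. So \eqref{eq:comm} holds, and
$\gamma$ can be chosen commutative.
\end{proof}

An infinite well-ordered set has no decreasing bijection, so the case of a
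well-ordered basis is now settled. We turn to type II. Let $C$ be the
centralizer of $h$ in $G$, and put $\A_C=\bigoplus_{g\in C}\A_g$.

\begin{lemma}\label{lem:central}
In type II, $Q_B\A\subseteq\A_C$ if $|B|=2$, and also if $B=\{[u,v]\}$ with
$u<v$.
\end{lemma}
\begin{proof}
Let $|B|=2$. By Proposition~\ref{prop:types}, there is $a\in\A_h$ with
$\alpha_p(a)\ne0$ for both $p\in B$. By Lemma~\ref{lem:spectrum},
$Q_BL_aQ_B$ is injective on $Q_B\A$. Thus a nonzero homogeneous
$x\in Q_B\A$ satisfies $x\circ a=\lambda\,a\circ x\ne0$, and its degree
commutes with $h$.

In the second case, adjoin a third point to $u$ and $v=\sigma u$. Call the
three points $w_1<w_2<w_3$, and put $p=[w_1,w_2]$, $q=[w_2,w_3]$ and
$r=[w_1,w_3]$. One of these intervals is $[u,v]$, and the other two lie in
blocks of size two. The element $x=s_p\circ s_q$ starts at $r$. If $Q$ is
the neutral idempotent of the block of $r$, then $Qx\ne0$ by
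\eqref{eq:chi}.

If $r=[u,v]$, then $x\in\A_C$ and $Qx$ spans $Q_B\A$, as required.
Otherwise $Qx\in\A_C$, so $x$ has a nonzero component with degree in $C$.
One factor of $x$ lies in $\A_C$ and the other is the homogeneous element
$s_{[u,v]}$. The degree of the latter therefore lies in $C$.
\end{proof}

Let $\B$ be the unital associative subalgebra of $\UT$ generated by $\A$.

\begin{proposition}\label{prop:II}
In type II, $\dim\V_{\le v}=\dim\W_{\sigma v}$ for every nonminimal $v$.
Moreover, $\B\times\B^{\op}$ has an associative grading in which
$\zeta=(1,-1)$ has degree $h$ and $(\hat a,\lambda\hat a)$ lies in the
component of degree $g$ for every $a\in\A_g$.
\end{proposition}
\begin{proof}
Grade the vector space $\tilde\A=\A\times\A$ by
\[
\tilde\A_g=\{(x+y,x-y)\mid x\in\A_g,\ y\in\A_{gh}\}.
\]
It is a graded module for the diagonal action of $\M$, and $\zeta$ maps
$\tilde\A_g$ onto $\tilde\A_{gh}$.

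We claim that $\tilde Q_p=(Q_p,Q_{p'})$ preserves degrees. This is clear
if $p=p'$. Otherwise put $B=\{p,p'\}$. Since $B$ is an antichain,
\eqref{eq:dim} shows that $Q_B\M Q_B\to\F^B$ is an isomorphism of graded
algebras. Hence $R=Q_p-Q_{p'}$ has degree $h$. The operator $\zeta R$ maps
$\tilde\A_g$ into $\tilde\A_{hgh}$. By Lemma~\ref{lem:central}, this image
is zero unless $hgh\in C$, in which case $hgh=g$. The claim follows from
$2\tilde Q_p=Q_B+\zeta R$.

By Lemma~\ref{lem:K}\ref{K1}, $K_Y\times K_{\sigma Y}$ is the common
kernel of the operators $\tilde Q_pT$, with $p\subseteq Y$ and $T\in\M$
homogeneous. So it is graded. For nonminimal $v$, we obtain a grading on
\[
U_v=(K_{<v}\times K_{>\sigma v})/(K_{\le v}\times K_{\ge\sigma v})
\cong\V_{\le v}\times\W_{\sigma v}.
\]
The involution $\zeta$ interchanges the components of degrees $g$ and
$gh\ne g$. Its two eigenspaces therefore have equal dimensions, which is
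the first assertion.

We next show that all degrees occurring in $U_v$ lie in $C$. Let
$(y,f)\ne0$ have degree $g\ne1,h$, and represent it by
$(x_1,x_2)\in\tilde\A_g$. It is not an eigenvector of $\zeta$, so $y\ne0$.
Since $x_1\in\A_g+\A_{gh}$ has the diagonal of an element of $Z$, the
leading term $u$ of $y$ is less than $v$. Put $p=[u,v]$. By
Lemma~\ref{lem:K}\ref{K2}, each $T\in\M$ acts on $\V_{\le v}$ as a
triangular map with $(u,u)$-coordinate $\chi_p(T)$. Hence $Q_py\ne0$, and
so $\tilde Q_p(x_1,x_2)\ne0$. Lemma~\ref{lem:central} gives $g\in C$.
Consequently $\zeta$ is an operator of degree $h$ on $U_v$.

Let $\B\times\B^{\op}$ act on $U_v$ by $(b,c)(y,f)=(by,fc)$. For
$a\in\A_g$, Lemma~\ref{lem:K} shows that $L_a$ acts as
\[
(\hat a,\lambda\hat a)
+\bigl(\lambda\hat a(v,v),\ \hat a(\sigma v,\sigma v)\bigr).
\]
By Lemma~\ref{lem:hat}, the second summand is a scalar if $g=1$, a
multiple of $\zeta$ if $g=h$, and zero otherwise. Thus
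$(\hat a,\lambda\hat a)$ acts with degree $g$ on every $U_v$. These
elements, together with $\zeta$ and $1$, generate $\B\times\B^{\op}$, and
only zero annihilates all the $U_v$. The required grading is obtained by
taking as component of degree $g$ the set of elements that act with degree
$g$ on every $U_v$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\F$ be any field, $G$ any group, $\lambda\in\F^\times$, and $\beta$
an infinite totally ordered basis. For every $G$-grading on an
intermediate algebra $\A$, one of the following holds.
\begin{enumerate}
\item\label{main1} There are a unitriangular basis
$\{Sv\mid v\in\beta\}$ and a commutative map $\gamma\colon\beta\to G$ such
that $S^{-1}\A_gS\subseteq E_g(\gamma)+Z$ for all $g\in G$.
\item\label{main2} We have $\lambda=\pm1$ and $\chr\F\ne2$, the set
$\beta$ has an order-reversing involution, and $\A\not\supseteq\UTfin$.
Modulo $Z$, the grading is induced by an associative grading on
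$\B\times\B^{\op}$, as in Proposition~\ref{prop:II}.
\end{enumerate}
In particular, \ref{main1} holds whenever $\beta$ is well-ordered,
whenever $\A\supseteq\UTfin$, whenever $\lambda\ne\pm1$, and whenever
$\chr\F=2$.
\end{theorem}
\begin{proof}
In type I, apply Proposition~\ref{prop:I}. In type II, apply
Propositions~\ref{prop:types} and~\ref{prop:II}. The equality of
dimensions in the latter, with Lemma~\ref{lem:K}\ref{K4}, gives
$\A\not\supseteq\UTfin$.
\end{proof}

\begin{corollary}\label{cor:closed}
In case \ref{main1}, suppose that $\lambda\ne-1$ or $\A\subseteq\UTfin$.
Then $\A_g=\A\cap SE_gS^{-1}$. Hence every $\A_g$ is closed in $\A$ for
the topology of pointwise convergence on the discrete space $\V$, and
$\A\cap\UTfin$ is graded. If $\A$ is an associative subalgebra, the
grading is associative.
\end{corollary}
\begin{proof}
We have $Z\subseteq E_1$. For $g\ne1$, a nonzero element of $Z$ cannot
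occur in the decomposition of a finite-range element of $E_g+Z$, since it
would give a diagonal of infinite support. So $S^{-1}\A_gS\subseteq E_g$,
and the sum of the $E_g$ is direct. The other assertions follow from the
definition of $E_g$.
\end{proof}

\begin{remark}
The scalars cannot be omitted in the Lie case. Let $\omega$ be a
functional on $\UT$ that vanishes on $\UTlim$ and on all elements with
zero diagonal, with $\omega(1)=1$. Giving $\ker\omega$ degree $1$ and $Z$
degree $t\ne1$ defines a Lie grading whose neutral component is dense and
not closed.
\end{remark}

\section{Gradings on the finite-map algebra}
The map $S$ in Theorem~\ref{thm:main} need not normalize $\UTlim$, so a
further step is required for this algebra. We treat both types together.

Let $D$ be either $\F$, trivially graded, or $\F\times\F$, graded so that
$\zeta=(1,-1)$ has degree $h$ of order $2$. Put $\E=\UTlim\otimes D$. In
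the second case, assume that $\chr\F\ne2$, fix an order-reversing
involution $\sigma$, and give $\E$ the involution
\[
\bigl((c_1,c_2)e_{uv}\bigr)^*=(c_2,c_1)e_{\sigma v,\sigma u}.
\]
When $D=\F$, all conditions involving $*$ or $\sigma$ are to be omitted.

\begin{lemma}\label{lem:units}
Let $\E$ have an associative grading in which the homogeneous elements of
$D$ act with their degrees. Suppose that $*$ and all the maps
$x\mapsto x(v,v)\in D$ preserve degrees. Then there is a $D$-algebra
automorphism of $\E$, commuting with $*$, that sends every matrix unit to
a homogeneous element.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to countable sets.} For $X\subseteq\beta$ put
$e_X=\sum_{v\in X}e_{vv}$, a multiplier of $\E$. Call $X$ \emph{stable} if
$\sigma X=X$ and left and right multiplication by $e_X$ preserve degrees.
Stable sets are closed under differences and arbitrary unions, since each
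element of $\E$ has finitely many nonzero coordinates.

Every point lies in an at most countable set $X=\sigma X$ such that the
homogeneous components of $e_{vv}$ belong to $e_X\E e_X$ for all $v\in X$.
Then $e_X\E$ and $\E e_X$ are one-sided ideals generated by homogeneous
elements, so they are graded. So are their annihilators $\E(1-e_X)$ and
$(1-e_X)\E$. Thus $X$ is stable. Well-ordering these sets and taking
differences partitions $\beta$ into at most countable stable sets.

\emph{Step 2: local units.} Fix one such set $X$, and consider finitely
many homogeneous elements of $e_X\E e_X$. For some finite
$I=\sigma I\subseteq X$, the element $e_I$ is a two-sided unit for them.
Comparison of degrees shows that its neutral component is one too, and so
is an idempotent attached to that component. This idempotent is neutral
and fixed by $*$. We therefore obtain a sequence of neutral $*$-fixed
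idempotents in $e_X\E e_X$, each a unit for its predecessor, such that
every $e_{vv}$, $v\in X$, has a unit in the sequence.

\emph{Step 3: splitting.} Let $f$ be the first term of this sequence or
the difference of two consecutive terms. It has the diagonal of $e_I$ for
a finite set $I=\sigma I$. An idempotent of $\E$ with zero diagonal is
nilpotent, hence zero, so assume that $I\ne\emptyset$. Let $v=\min I$, let
$b$ be the neutral component of $e_{vv}$, and let $e$ be an idempotent
attached to $fbf$. Then $e\in f\E f$ is neutral and has the diagonal of
$e_{vv}$. Any idempotent with this diagonal satisfies
\begin{equation}\label{eq:rankone}
e=e\,e_{vv}\,e,
\end{equation}
because the difference is an idempotent with zero diagonal.

If $D=\F$, put $f_v=e$ and continue with $f-e$. Suppose that $D\ne\F$. If
$\sigma v=v$, then $I=\{v\}$, and we put $f_v=f$. Otherwise $v<\sigma v$,
so $e_{\sigma v,\sigma v}\E e_{vv}=0$, and \eqref{eq:rankone} gives
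$e^*e=0$. It follows that
\[
f_v=e-\tfrac12ee^*\quad\text{and}\quad f_{\sigma v}=f_v^*
\]
are orthogonal neutral idempotents in $f\E f$. Continue with
$f-f_v-f_{\sigma v}$.

Doing this for all $f$ and all $X$ gives orthogonal neutral idempotents
$f_v$, $v\in\beta$. Each $f_v$ has the diagonal of $e_{vv}$, we have
$f_v^*=f_{\sigma v}$, and every element of $\E$ has a finite sum of the
$f_v$ as a unit. Put $f_{uv}=f_ue_{uv}f_v$ for $u\le v$. Then
$f_{uv}(u,v)=1$ and $f_{uv}f_{vw}=f_{uw}$. By \eqref{eq:rankone},
$f_{vv}=f_v$, and $f_u\E f_v$ is $Df_{uv}$ for $u\le v$ and zero for
$u>v$. Hence $e_{uv}\mapsto f_{uv}$ is a $D$-algebra automorphism
commuting with $*$. We may now assume that all $e_{vv}$ are neutral, so
that all $De_{uv}$ are graded. This completes the proof if $D=\F$.

\emph{Step 4: rescaling.} Let $D\ne\F$. The space $De_{uv}$ has two
homogeneous components, interchanged by $\zeta$. They are spanned by
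$(1,\pm r_{uv})e_{uv}$ for some $r_{uv}\in\F^\times$. Modulo signs we have
$r_{uv}r_{vw}=r_{uw}$, so $r_{uv}=\pm r_u/r_v$ for suitable
$r_v\in\F^\times$. We take $r_v=1$ at the fixed point of $\sigma$, if
there is one. The involution sends $(1,r)e_{u,\sigma u}$ to
$(r,1)e_{u,\sigma u}$ and preserves degrees. Hence $r_{u,\sigma u}=\pm1$,
that is, $r_{\sigma u}=\pm r_u$.

Put $c_v=r_v$ for $v<\sigma v$ and $c_v=1$ otherwise, so that
$c_vc_{\sigma v}=\pm r_v$. Conjugation by the diagonal matrix with entries
$(c_v,c_{\sigma v}^{-1})$ commutes with $*$. It sends $(1,r_{uv})e_{uv}$
to a scalar multiple of $(1,\pm1)e_{uv}$. In the transported grading all
matrix units are homogeneous.
\end{proof}

\begin{proposition}\label{prop:finite}
Every grading on $\UTlim$ is isomorphic to an elementary grading or to a
mirror grading.
\end{proposition}
\begin{proof}
Put $\A=\UTlim$. In type I, the grading is associative by
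Corollary~\ref{cor:closed}, and its nonneutral components have zero
diagonal. By Lemma~\ref{lem:units} with $D=\F$, we may assume that all
matrix units are homogeneous. Their degrees satisfy
$d(u,v)d(v,w)=d(u,w)$, so they come from a map $\gamma$. They satisfy
\eqref{eq:comm} because
$e_{vw}\circ e_{uv}=\lambda\,e_{uv}\circ e_{vw}\ne0$ for $u<v<w$.

In type II, take $\hat a=a$ in Proposition~\ref{prop:II}. Then
$\A\times\A^{\op}$ is a graded subalgebra of $\B\times\B^{\op}$. Identify
it with $\E$ by $(x,y)\mapsto(x,\lambda\theta y)$, where
$\theta(e_{uv})=\lambda e_{\sigma v,\sigma u}$. With
$\rho(a)=(a,\theta a)$, the components are
\[
\E_g=\rho(\A_g)\oplus\zeta\rho(\A_{hg}).
\]
The involution $*$ acts as $\lambda$ on $\rho(\A)$ and as $-\lambda$ on
$\zeta\rho(\A)$, so it preserves degrees. The diagonal coordinates
preserve degrees by Lemma~\ref{lem:hat}. Thus Lemma~\ref{lem:units}
applies. Its automorphism preserves the eigenspace $\rho(\A)$ of $*$, and
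$\rho$ is a homomorphism for $\circ$. So we may assume that each
$e_{uv}\in\E$ is homogeneous, of degree $d(u,v)$.

Again $d$ comes from a map $\gamma$. Since $*$ preserves degrees and
reverses products, \eqref{eq:comm} holds and
$d(\sigma v,\sigma u)=d(u,v)$. Hence we may take $\gamma$ commutative,
with values in the group generated by the $d(u,v)$, and then
$\gamma(v)\gamma(\sigma v)$ is constant. Since $\zeta$ is central and
invertible, $h$ commutes with these values. Finally,
\[
\rho(e_{uv}+\theta e_{uv})=e_{uv}+\theta e_{uv},\qquad
\rho(e_{uv}-\theta e_{uv})=\zeta(e_{uv}-\theta e_{uv}),
\]
so the grading is $\Gamma(\gamma,\sigma,h)$.
\end{proof}

\section{Classification up to isomorphism}
The first lemma disposes of the centre of the full Lie algebra. It is a
case of a general principle from \cite[Section~7]{KochY}.

\begin{lemma}\label{lem:centre}
Let $\lambda=-1$, and let $\A=\UT$ be graded with
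$\A_g\subseteq E_g(\gamma)+Z$ for a commutative map $\gamma$. Then
$\gamma(\beta)$ is finite, the identity matrix is homogeneous, say of
degree $t$, and the grading is isomorphic to $\Gamma(\gamma,t)$. In
particular, the isomorphism class of $\Gamma(\gamma,t)$ does not depend on
$v_0$.
\end{lemma}
\begin{proof}
We have $\UT=\sum_gE_g$, so $\gamma(\beta)$ is finite. The centre $Z$ is
graded, and so is $\A\circ\A$, whose elements have zero diagonal. Choose a
graded complement $\A'$ of $Z$ containing $\A\circ\A$. It is an ideal. The
map $x\mapsto x-x(v_0,v_0)1$ is a Lie isomorphism $\A'\to\UT^0$. It sends
$\A'_g$ into $(E_g+Z)\cap\UT^0=E_g\cap\UT^0$. Extend it by the identity
on $Z$.
\end{proof}

\begin{theorem}\label{thm:list}
Let $\F$ be any field, $G$ any group, $\lambda\in\F^\times$, and $\beta$
an infinite totally ordered basis. Up to isomorphism, the $G$-gradings on
the three algebras below are exactly the following, with $\gamma$
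commutative.
\begin{enumerate}
\item On $\UTlim$: the gradings $\Gamma(\gamma)$ and, if $\lambda=\pm1$
and $\chr\F\ne2$, the mirror gradings $\Gamma(\gamma,\sigma,h)$.
\item On $\UTfin$: the gradings $\Gamma(\gamma)$ with every
$\gamma(\beta_{\ge u})$ finite.
\item On $\UT$: the gradings $\Gamma(\gamma)$ if $\lambda\ne-1$, and
$\Gamma(\gamma,t)$ with $t\in G$ if $\lambda=-1$, where $\gamma(\beta)$ is
finite.
\end{enumerate}
\end{theorem}
\begin{proof}
The first case is Proposition~\ref{prop:finite}. In the other two,
Theorem~\ref{thm:main}\ref{main1} holds, and conjugation by $S$ preserves
the algebra. Apply Corollary~\ref{cor:closed} or Lemma~\ref{lem:centre}.
The finiteness conditions were determined in Section~\ref{sec:standard}.
\end{proof}

For a grading in this list and $p=[u,v]$ with $u<v$, let $\Sigma(p)$ be
the set of degrees of the nonzero homogeneous components of $e_p$. It is
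$\{d(u,v)\}$ unless the grading is a mirror grading. For a mirror grading
it is $\{d(u,v),h\,d(u,v)\}$ if $v\ne\sigma u$, and one element of this
pair, determined by $\lambda$, if $v=\sigma u$.

\begin{theorem}\label{thm:iso}
Let $\Gamma,\Gamma'$ be gradings on the same algebra $\A$ from the list in
Theorem~\ref{thm:list}. They are isomorphic if and only if $t=t'$, when
these parameters are present, and there is a monotone bijection $\pi$ of
$\beta$ such that $\Sigma'(\pi p)=\Sigma(p)$ for all $p$. Here $\pi$ must
be increasing unless $\A=\UTlim$ and $\lambda=\pm1$.
\end{theorem}
\begin{proof}
Let an automorphism $\varphi$ carry $\Gamma$ to $\Gamma'$. It preserves
the centre, so $t=t'$. Conjugation by $\varphi$ preserves $\M$, $\N$ and
the trace, hence also $\R$. It therefore permutes the primitive
idempotents of $\bar\N$. So $\varphi P_p\varphi^{-1}$ has image
$1_{\{\phi p\}}$ for a permutation $\phi$ of $\PP$, and
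$\alpha_{\phi p}(\varphi a)=\alpha_p(a)$. By Lemma~\ref{lem:P} and
\eqref{eq:dim}, $\phi$ is a poset automorphism. Let $\pi$ induce it, as in
Lemma~\ref{lem:aut}.

Suppose that $\pi$ is decreasing. By Lemma~\ref{lem:K},
$\varphi K_Y=K_{\pi Y}$, so $\V_{\le v}\cong\W_{\pi v}$ for nonminimal
$v$. This forces $\A=\UTlim$. If $\lambda\ne-1$, the intervals $[v,v]$
give $(\varphi a)(\pi v,\pi v)=a(v,v)$. An interval $[u,v]$ with $u<v$
then gives $a(v,v)+\lambda a(u,u)=a(u,u)+\lambda a(v,v)$ for all $a$, so
$\lambda=1$.

For a mirror grading the blocks are the orbits of $\sigma$ on $\PP$,
because $P_p+P_{\sigma p}$ is neutral and $\alpha_p(\A_h)\ne0$ when
$p\ne\sigma p$. For the other gradings in the list, every $P_p$ is
neutral. In all cases $P_B$ is neutral for each block $B$, and $\Sigma(p)$
is the set of degrees occurring in $P_B\A$ for $p\in B$. Now $\phi B$ is a
block for $\Gamma'$, and $\varphi P_B\varphi^{-1}$ is $\Gamma'$-neutral.
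By Lemma~\ref{lem:equiv}, this operator maps $P_{\phi B}\A$ bijectively
onto $\varphi(P_B\A)$. Hence $\Sigma'(\pi p)=\Sigma(p)$.

Conversely, an increasing $\pi$ gives an automorphism of $\A$ by
conjugation. A decreasing $\pi$, when allowed, gives the automorphism
$e_{uv}\mapsto\lambda e_{\pi v,\pi u}$. These automorphisms preserve the
list, up to the choice of $v_0$, so we may assume that $\Sigma=\Sigma'$.
If all these sets are singletons, then $d=d'$ and we are done.

Otherwise both gradings are mirror gradings, with the same $\sigma$ and
$h$. Normalize $\gamma$ and $\gamma'$ to be $1$ at a common point, which
we take to be the fixed point of $\sigma$ if there is one. Then
$\gamma'(v)=\gamma(v)h^{n_v}$ with $n_v\in\{0,1\}$, and the intervals
$[v,\sigma v]$ give $n_v=n_{\sigma v}$. Conjugate by the diagonal matrix
with entries $(-1)^{n_v}$ for $v<\sigma v$ and $1$ otherwise. This sends
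$e_{uv}\pm\theta e_{uv}$ to a multiple of
$e_{uv}\pm(-1)^{n_u+n_v}\theta e_{uv}$, and so carries $\Gamma$ to
$\Gamma'$.
\end{proof}

\begin{corollary}
Let $\beta$ be infinite and well-ordered, with least element $v_0$. The
isomorphism classes of $G$-gradings on $\UTlim$ correspond bijectively to
the commutative maps $\gamma\colon\beta\to G$ with $\gamma(v_0)=1$. Those
on $\UTfin$, and on $\UT$ for $\lambda\ne-1$, correspond to such maps with
finite image. Those on the Lie algebra $\UT$ correspond to pairs
consisting of such a map with finite image and an element $t\in G$.
\end{corollary}
\begin{proof}
The only monotone bijection of $\beta$ is the identity. Apply
Theorems~\ref{thm:list} and~\ref{thm:iso}.
\end{proof}

\end{document}
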